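\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fractional Cahn--Hilliard cross-diffusion systems]{A fractional Cahn--Hilliard cross-diffusion system \\ in lymphangiogenesis: all orders, all dimensions, \\ and degenerate mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spectral-fractional Cahn--Hilliard cross-diffusion system for the fiber volume fraction and the solute concentration in a collagen gel is analyzed. Global weak solutions were known to exist for fractional orders $s\ge1/2$, space dimensions $d\le3$, and nondegenerate mobilities. Here they are constructed for all $0<s\le1$, in bounded Lipschitz domains of any dimension, and for every continuous mobility that is positive between the pure phases. The solutions are more regular than those known before and satisfy the energy inequality. For strongly degenerate mobilities, the initial entropy is assumed to be finite, and it is shown that this assumption cannot be dropped in the class of solutions considered. The proof rests on a new entropy functional in whose evolution the critical cross-diffusion term cancels exactly.
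\end{abstract}

\keywords{Cahn--Hilliard equation; cross-diffusion; spectral-fractional Laplacian; degenerate mobility; entropy method; weak solutions.}

\subjclass[2020]{35D30, 35K35, 35K65, 35R11, 92C37.}

\maketitle


\section{Introduction}

Roose and Fowler \cite{RoFo08} explained the early patterning of lymphatic networks by the interaction of a collagen gel, with fiber volume fraction $\phi$, and a solute, with concentration $c$. J\"ungel and Wang \cite{JuWa24} recast the model as a gradient flow. J\"ungel and Li proved the existence of global weak solutions, first for the usual gradient energy \cite{JuLi25} and then for a fractional energy of order $s$ \cite{JuLi24}. The fractional result needs $s\ge1/2$, at most three space dimensions, and a mobility that is bounded away from zero. The last condition excludes the mobility $\phi^2(1-\phi)^2$ of the original model. In this paper, we remove all three restrictions.

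\subsection{Model equations}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $A=(-\Delta)_\Omega$ be the Neumann Laplacian. Its spectral powers $A^s$ and the spaces $D^\sigma=D(A^{\sigma/2})$ are recalled in Section \ref{sec.fract}. We study the system
\begin{align}
  \pa_t\phi &= \diver J, \qquad J=M(\phi)(\na\mu-c\na g), \label{m1}\\
  \pa_t c &= -\diver(cJ)+\diver(ce^{-\phi}\na g), \label{m2}\\
  \mu &= A^s\phi+\pa_\phi f(\phi,c), \qquad g=\pa_cf(\phi,c)=c+1-\phi \label{m3}
\end{align}
in $\Omega\times(0,\infty)$, with the initial and no-flux boundary conditions
\begin{equation}\label{bc}
  \phi(0)=\phi_0,\quad c(0)=c_0\quad\mbox{in }\Omega,\qquad
  J\cdot\nu=c\na g\cdot\nu=0\quad\mbox{on }\pa\Omega.
\end{equation}
The Neumann condition for $\phi$ is encoded in the operator $A$. The energy density is
\begin{align*}
  f(\phi,c) &= F(\phi)+\chi\phi(1-\phi)+\frac{c^2}{2}+c(1-\phi),\\
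  F(\phi) &= \phi\log\phi+(1-\phi)\log(1-\phi)+\log2.
\end{align*}
The Flory--Huggins parameter equals $\chi=1$ in \cite{JuLi24,JuLi25}; we allow for any $\chi\in\R$. On the mobility, we only assume that
\begin{equation}\label{1.M}
  M\in C([0,1]),\qquad M>0\quad\mbox{in }(0,1).
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$ norm in space, $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $\overline u$ for the mean of $u$ over $\Omega$, and $\Omega_T=\Omega\times(0,T)$.

\subsection{Key ideas}

Smooth solutions satisfy $dE/dt+\cD=0$, where
$$
  E(\phi,c)=\frac12\|A^{s/2}\phi\|_2^2+\int_\Omega f(\phi,c)dx,\qquad
  \cD=\int_\Omega\bigg(\frac{|J|^2}{M(\phi)}+ce^{-\phi}|\na g|^2\bigg)dx.
$$
In \cite{JuLi24}, this identity is used to bound $\mu$, and then $A^s\phi$, in $L^2(\Omega_T)$. That argument needs a positive mobility and a low dimension, and it controls $\na\phi$ only if $s\ge1/2$.

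The classical tool for degenerate mobilities \cite{BeFr90,ElGa96} is the entropy density
$$
  \Phi(r)=\int_{1/2}^r\int_{1/2}^y\frac{dz\,dy}{M(z)}\in[0,\infty],\qquad 0\le r\le1.
$$
For our system, it leads to
\begin{equation}\label{1.Phi}
  \frac{d}{dt}\int_\Omega\Phi(\phi)dx=-\int_\Omega\na\mu\cdot\na\phi\,dx
  +\int_\Omega c\na g\cdot\na\phi\,dx.
\end{equation}
The last integral is the obstacle. For $s=1$, it is estimated in \cite{JuLi25} by $\|\sqrt c\|_4\|\sqrt c\na g\|_2\|\na\phi\|_4$. For small $s$, the available bounds do not even show that its integrand is integrable.

Our main observation is that this term need not be estimated. Indeed,
\begin{align}\label{1.cancel}
  \frac{d}{dt}\int_\Omega ce^\phi dx
  &=-\int_\Omega e^\phi J\cdot(\na c+c\na\phi)dx
  +\int_\Omega(cJ-ce^{-\phi}\na g)\cdot e^\phi\na\phi\,dx\\
  &=-\int_\Omega e^\phi J\cdot\na c\,dx-\int_\Omega c\na g\cdot\na\phi\,dx.\nonumber
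\end{align}
Thus, the critical term disappears from the sum of \eqref{1.Phi} and \eqref{1.cancel}. The new term $e^\phi J\cdot\na c$ requires an unweighted bound for $\na c$, which is supplied by the Boltzmann entropy. Altogether, the functional
$$
  \cH(\phi,c)=\int_\Omega\big(\Phi(\phi)+ce^\phi+c\log c-c+1\big)dx
$$
formally satisfies
\begin{align*}
  \frac{d\cH}{dt}&+\|A^{(1+s)/2}\phi\|_2^2
  +\int_\Omega\big((F''(\phi)-2\chi)|\na\phi|^2+e^{-\phi}|\na c|^2\big)dx\\
  &=\int_\Omega(1+e^{-\phi})\na\phi\cdot\na c\,dx+\int_\Omega(1-e^\phi)J\cdot\na c\,dx.
\end{align*}
The coefficients on the right-hand side are bounded, and the energy controls $J$ in $L^2(\Omega_T)$. We obtain bounds for $\phi$ in $L^2(0,T;D^{1+s})$ and for $c$ in $L^2(0,T;H^1(\Omega))$, for every $s>0$, without a Sobolev embedding and without a lower bound for $M$.

The cancellation is destroyed when the coefficient $c$ is truncated, and the weight $e^\phi$ is harmless only as long as $\phi$ is bounded. We therefore use an approximation in which a high-order regularization and the truncation levels are coupled through a single parameter.

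\subsection{Main results}

We set $P=\{(x,t):0<\phi(x,t)<1\}$. The quantities $|J|^2/M(\phi)$ and $F''(\phi)|\na\phi|^2$ are understood to be zero outside $P$.

\begin{definition}[Weak solution]\label{def}
A triple $(\phi,c,J)$ is a {\em weak solution} to \eqref{m1}--\eqref{bc} on $[0,T]$ if the following conditions hold.
\begin{enumerate}[\rm(i)]
\item We have $0\le\phi\le1$ and $c\ge0$ a.e.\ in $\Omega_T$, $M(\phi)=0$ a.e.\ outside $P$, and
\begin{align*}
  &\phi\in L^\infty(0,T;D^s)\cap L^2(0,T;D^{1+s}),\qquad
  F''(\phi)|\na\phi|^2\in L^1(\Omega_T),\\
  &c\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad
  \sqrt c\na g\in L^2(\Omega_T),\\
  &J=\sqrt{M(\phi)}\,j\quad\mbox{for some }j\in L^2(\Omega_T;\R^d).
\end{align*}
\item For all $\psi\in C^1(\overline\Omega\times[0,T])$ with $\psi(T)=0$,
\begin{align}
  \int_{\Omega_T}\phi\pa_t\psi\,dxdt+(\phi_0,\psi(0))
  &=\int_{\Omega_T}J\cdot\na\psi\,dxdt,\label{w1}\\
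  \int_{\Omega_T}c\pa_t\psi\,dxdt+(c_0,\psi(0))
  &=\int_{\Omega_T}c(e^{-\phi}\na g-J)\cdot\na\psi\,dxdt.\label{w2}
\end{align}
\item With $\mu=A^s\phi+\pa_\phi f(\phi,c)$ on $P$, we have for all $\zeta\in C_c^1((0,1))$
\begin{equation}\label{w3}
  \na(\zeta(\phi)\mu)-\mu\zeta'(\phi)\na\phi
  =\zeta(\phi)\bigg(\frac{J}{M(\phi)}+c\na g\bigg)
\end{equation}
in the sense of distributions in $\Omega_T$.
\end{enumerate}
The solution is {\em global} if it is defined on $\Omega\times(0,\infty)$ and {\rm(i)--(iii)} hold for all $T>0$.
\end{definition}

Condition (iii) says that $J=M(\phi)(\na\mu-c\na g)$ on $P$. Since $J=0$ elsewhere, the flux is determined by $(\phi,c)$. If $M\in C^1([0,1])$ and $M(0)=M(1)=0$, we may let $\zeta$ tend to $M$ by a cutoff argument and recover a formulation of the type used in \cite{ElGa96},
$$
  J=\na(M(\phi)A^s\phi)-A^s\phi\,\na M(\phi)
  +M(\phi)\big((F''(\phi)-2\chi)\na\phi-\na c-c\na g\big).
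$$
By \eqref{w1}, every weak solution satisfies $\pa_t\phi\in L^2(0,T;H^1(\Omega)')$, hence $\phi\in C([0,T];L^2(\Omega))$ and $\phi(0)=\phi_0$. Moreover, the means of $\phi$ and $c$ are conserved.

We consider the same initial data as in \cite{JuLi24}:
\begin{equation}\label{1.data}
  \phi_0\in D^s,\quad 0\le\phi_0\le1,\quad 0<\overline\phi_0<1,\qquad
  c_0\in L^2(\Omega),\quad c_0\ge0.
\end{equation}

\begin{theorem}[Global existence]\label{main}
Let $\Omega\subset\R^d$ $(d\ge1)$ be a bounded Lipschitz domain, $0<s\le1$, and $\chi\in\R$. Assume \eqref{1.M}, \eqref{1.data}, and $\Phi(\phi_0)\in L^1(\Omega)$. Then \eqref{m1}--\eqref{bc} has a global weak solution with the following properties.
\begin{enumerate}[\rm(a)]
\item For a.e.\ $t>0$ and all $T>0$, with $C$ independent of $T$,
\begin{gather}
  E(\phi(t),c(t))+\int_0^t\cD\,d\tau\le E(\phi_0,c_0),\label{1.ei}\\
  \int_0^T\bigg(\|A^{(1+s)/2}\phi\|_2^2+\int_\Omega F''(\phi)|\na\phi|^2dx
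  +\|\na c\|_2^2\bigg)dt\le C\big(1+(\chi-1)_+T\big).\label{1.hi}
\end{gather}
\item If $M>0$ on $[0,1]$, then $0<\phi<1$ a.e., $\mu\in L^2(0,T;W^{1,4/3}(\Omega))$ for all $T>0$, and $J=M(\phi)(\na\mu-c\na g)$ a.e.
\item If $\chi\le1$, then $c-\overline c_0\in L^2(0,\infty;H^1(\Omega))$, and $\phi(t)\to\overline\phi_0$ in $L^2(\Omega)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

The function $\Phi$ is bounded, so that the condition $\Phi(\phi_0)\in L^1(\Omega)$ is void, if and only if
\begin{equation}\label{1.crit}
  \int_0^1\frac{r(1-r)}{M(r)}dr<\infty.
\end{equation}
This holds for all positive mobilities, and for $M(r)=r^n(1-r)^n$ if $0\le n<2$. For the model case $n=2$, the condition reads $\log(\phi_0(1-\phi_0))\in L^1(\Omega)$.

Theorem \ref{main} contains \cite[Theorem 1.2]{JuLi24}. Indeed, $D^{1+s}\subset D^{2s}$ and $c^{3/2}\in L^2(0,T;W^{1,4/3}(\Omega))$. If $d\le3$, interpolation gives $c\in L^6(0,T;L^{18/7}(\Omega))$ and hence $\pa_tc\in L^{3/2}(0,T;W^{1,9}(\Omega)')$, as required there. Estimate \eqref{1.hi} is new also in that range of parameters.

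The only hypothesis that we have added to those of \cite{JuLi24} is the finiteness of the initial entropy when \eqref{1.crit} fails. Our second result shows that it cannot be omitted.

\begin{theorem}[Sharpness]\label{sharp}
Let $\Omega$, $s$, $\chi$, and $M$ be as in Theorem \ref{main}, and let $M$ be monotone near $0$ and near $1$. Then a global weak solution exists for all data satisfying \eqref{1.data} if and only if \eqref{1.crit} holds. If \eqref{1.crit} fails, there are data satisfying \eqref{1.data} for which no weak solution exists on any interval $[0,T]$, $T>0$.
\end{theorem}

Theorem \ref{sharp} refers to Definition \ref{def}. It does not exclude less regular solutions for data of infinite entropy; see, however, Remark \ref{rem}. We do not address uniqueness.

\subsection{State of the art}

The closest results are those of J\"ungel and Li. Besides the fractional result \cite{JuLi24} described above, they treated in \cite{JuLi25} the case $s=1$, $M(\phi)=\phi^2(1-\phi)^2$, for $C^2$ domains with $d\le4$ and $\phi_0$ bounded away from $0$ and $1$. Theorem \ref{main} relaxes these hypotheses as well. We borrow from both papers the truncation of $c$, the artificial diffusion, and the Faedo--Galerkin scheme. We have not found identity \eqref{1.cancel} in the literature. For Cahn--Hilliard systems with cross-diffusion of Keller--Segel type, see \cite{LRS26} and the references there.

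The entropy $\Phi$ was introduced for the thin-film equation by Bernis and Friedman \cite{BeFr90}, who also formulated the flux on the positivity set. It was applied to the degenerate Cahn--Hilliard equation by Elliott and Garcke \cite{ElGa96}. Scalar spectral-fractional Cahn--Hilliard equations with singular potential and constant mobility are studied in \cite{BGS26,GGG23}, and fractional thin-film equations in \cite{DLST24,ImMe11}. For scalar thin-film equations, some data of infinite entropy can be handled in weaker regularity classes by means of $\alpha$-entropies \cite{BBD95,DGG98}; such estimates were recently extended to the fractional setting \cite{SeTa26}. The link between entropy estimates and the behavior of the support, which underlies Theorem \ref{sharp}, goes back to \cite{BBD95,BeFr90}.

\medskip
Section \ref{sec.fract} collects the functional-analytic tools. In Section \ref{sec.approx}, we solve an approximate problem and prove the entropy inequality. The limit $\delta\to0$ in Section \ref{sec.delta} settles the case of positive mobilities, and the limit $\eps\to0$ in Section \ref{sec.eps} settles the degenerate case. Theorem \ref{sharp} is proved in Section \ref{sec.sharp}.


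\section{The spectral-fractional Laplacian}\label{sec.fract}

The operator $A$ is the self-adjoint operator in $L^2(\Omega)$ associated to the form $(\na u,\na v)$ on $H^1(\Omega)$. Let $0=\lambda_0<\lambda_1\le\cdots$ be its eigenvalues and $(e_k)$ an orthonormal basis of eigenfunctions. For $\sigma>0$, we set
$$
  A^\sigma u=\sum_{k\ge1}\lambda_k^\sigma(u,e_k)e_k,\qquad
  D^\sigma=D(A^{\sigma/2}),\qquad
  \|u\|_{D^\sigma}^2=\|u\|_2^2+\|A^{\sigma/2}u\|_2^2,
$$
and $D^0=L^2(\Omega)$. Then $D^1=H^1(\Omega)$, $\|A^{1/2}u\|_2=\|\na u\|_2$, and the embedding $D^\sigma\hookrightarrow D^{\sigma'}$ is compact for $\sigma>\sigma'$. For $\omega\in C_c^\infty(\Omega)$, we have
\begin{equation}\label{2.loc}
  \|\omega u\|_{H^\sigma(\R^d)}\le C(\omega)\|u\|_{D^\sigma},\qquad 0\le\sigma\le2.
\end{equation}
This is interior elliptic regularity if $\sigma=2$, and it follows by interpolation otherwise.

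The semigroup $e^{-\tau A}$ is symmetric and preserves positivity and constants. Since Lipschitz domains have the extension property, it satisfies \cite[Theorem 2.4.4]{Dav89}
\begin{equation}\label{2.ultra}
  \|e^{-\tau A}u\|_\infty\le C(1+\tau^{-d/4})\|u\|_2\quad\mbox{for }\tau>0.
\end{equation}
We fix an integer $m>1+d/4$ and set $V=D^{2m}$ and $\varrho(r)=\operatorname{dist}(r,[0,1])$.

\begin{lemma}\label{lem.V}
For all $u\in V$, $v\in H^1(\Omega)$, and $0<\tau\le1$,
\begin{align}
  \|u\|_\infty+\|Au\|_\infty&\le C\|u\|_V,\label{2.inf}\\
  \|\varrho(u)\|_\infty&\le C\tau^{-d/4}\|\varrho(u)\|_2+\tau\|Au\|_\infty,\label{2.dist}\\
  \|v\na u\|_2^2&\le4\|u\|_\infty^2\|\na v\|_2^2+2\|u\|_\infty\|Au\|_\infty\|v\|_2^2.\label{2.cacc}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{2.ultra}, the operator $(1+A)^{1-m}=\frac{1}{(m-2)!}\int_0^\infty\tau^{m-2}e^{-\tau}e^{-\tau A}d\tau$ is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$. This gives \eqref{2.inf}. Next, let $\widetilde u=\min\{1,\max\{0,u\}\}$. In
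$$
  u=e^{-\tau A}\widetilde u+e^{-\tau A}(u-\widetilde u)+\int_0^\tau e^{-\sigma A}Au\,d\sigma,
$$
the first term takes values in $[0,1]$, and $|u-\widetilde u|=\varrho(u)$. This gives \eqref{2.dist}. Finally, if $v$ is bounded, then $uv^2\in H^1(\Omega)$ and
$$
  \|v\na u\|_2^2=(Au,uv^2)-2(v\na u,u\na v).
$$
Young's inequality yields \eqref{2.cacc}, and the general case follows by truncating $v$.
\end{proof}

The next lemma is needed only for Theorem \ref{sharp}. Its first part is a form of Maz'ya's smooth truncation theorem (see \cite[Section 3.3]{AdHe96}), for which we include a proof.

\begin{lemma}\label{lem.trunc}
Let $0<s\le1$. All spaces in this lemma are taken over $\R^d$.
\begin{enumerate}[\rm(a)]
\item Let $Z\in C^\infty([0,\infty))$ satisfy $Z(0)=0$ and $|Z'(r)|+r|Z''(r)|\le K$. Then $\|Z(u)\|_{H^{1+s}}\le C(d,s)K\|u\|_{H^{1+s}}$ for all nonnegative $u\in H^{1+s}$.
\item With $X=H^{1+s}\cap L^\infty$, we have $\|u\na v\|_{H^s}\le C\|u\|_X\|v\|_X$.
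\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le u\in C_c^\infty$ and $\eta>0$, an integration by parts gives
$$
  \int_{\R^d}\frac{(\pa_iu)^4}{(u+\eta)^2}dx=3\int_{\R^d}\frac{(\pa_iu)^2}{u+\eta}\pa_i^2u\,dx.
$$
Hence $\|(\pa_iu)^2/u\|_{L^2(\{u>0\})}\le3\|\pa_i^2u\|_2$. By the chain rule and density, this proves the case $s=1$. For $s<1$, let $\cK(\tau,u)=\inf\{\|u-v\|_2+\tau\|v\|_{H^2}:v\in H^2\}$, so that $\|u\|_{H^{1+s}}^2$ is equivalent to $\|u\|_2^2+\int_0^1\tau^{-2-s}\cK(\tau,u)^2d\tau$. With $u_\tau=e^{\tau\Delta}u\ge0$ and $\tau\le1$,
\begin{align*}
  \cK(\tau,Z(u))&\le\|Z(u)-Z(u_\tau)\|_2+\tau\|Z(u_\tau)\|_{H^2}\\
  &\le CK\big(\|u-u_\tau\|_2+\tau\|u_\tau\|_{H^2}\big)\le CK\,\cK(\tau,u).
\end{align*}
The last step holds because the bracket is a seminorm of $u$ that is bounded by both $C\|u\|_2$ and $C\tau\|u\|_{H^2}$. This proves (a).

(b) Let $H^{\sigma,q}$ denote the Bessel potential spaces. The Kato--Ponce inequality \cite{GrOh14} gives
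$$
  \|u\na v\|_{H^s}\le C\big(\|u\|_\infty\|\na v\|_{H^s}+\|u\|_{H^{s,(2+2s)/s}}\|\na v\|_{2+2s}\big).
$$
The Gagliardo--Nirenberg inequality $\|u\|_{H^{\theta(1+s),2/\theta}}\le C\|u\|_{H^{1+s}}^\theta\|u\|_\infty^{1-\theta}$, $0<\theta<1$ (see \cite{BrMi01}), applied to $u$ with $\theta=s/(1+s)$ and to $v$ with $\theta=1/(1+s)$, bounds the last product.
\end{proof}


\section{Approximate solutions}\label{sec.approx}

In Sections \ref{sec.approx} and \ref{sec.delta}, we assume that $M>0$ on $[0,1]$. We extend $M$ continuously by constants to $\R$; then $\Phi$ extends to a nonnegative function in $C^2(\R)$ with $\Phi''=1/M$. In these two sections, $C$ denotes constants that depend only on $\Omega$, $s$, $\chi$, $\phi_0$, $c_0$, and on upper bounds for $\max M$ and $\int_\Omega\Phi(\phi_0)dx$. In particular, {\em they do not depend on $\min M$, on the time interval, or on the parameter $\delta$ below}.

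Let $\delta>0$ be sufficiently small and set
$$
  L=\delta^{-d-2},\qquad T_\delta=1/\delta,\qquad b(c)=\min\{L,\max\{0,c\}\}.
$$
Define $F_\delta\in C^2(\R)$ by $F_\delta(1/2)=F_\delta'(1/2)=0$, $F_\delta''=\min\{F'',L\}$ in $(0,1)$, and $F_\delta''=L$ elsewhere. Then $4\le F_\delta''\le L$ and $F_\delta\ge L\varrho^2/2$ in $\R$, and $F_\delta\le F$ in $[0,1]$. On any compact subset of $(0,1)$, we have $F_\delta=F$ for small $\delta$. Together with the monotonicity of $F_\delta$ on either side of $1/2$, this shows that
\begin{equation}\label{3.lsc}
  \liminf_{\delta\to0}F_\delta(r_\delta)\ge F(r)\quad\mbox{whenever }r_\delta\to r\in[0,1].
\end{equation}
Let $f_\delta$ be the function $f$ with $F$ replaced by $F_\delta$. Since $L$ is large,
\begin{equation}\label{3.coerc}
  f_\delta(\phi,c)\ge\frac L4\varrho(\phi)^2+\phi^2+\frac{c^2}{4}-C\quad\mbox{for }(\phi,c)\in\R^2.
\end{equation}
With $g=c+1-\phi$ as before, the approximate problem is
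\begin{align}
  \pa_t\phi&=\diver J,\qquad J=M(\phi)(\na\mu-b(c)\na g),\label{a1}\\
  \pa_tc&=\diver S,\qquad S=-b(c)J+b(c)e^{-\phi}\na g+\delta^2\na c,\label{a2}\\
  \mu&=A^s\phi+\delta A^{2m}\phi+\pa_\phi f_\delta(\phi,c),\label{a3}
\end{align}
with $\phi(0)=\phi_{0,\delta}:=\exp(-\delta^{1/(4m)}A)\phi_0$ and $c(0)=c_0$. Equations \eqref{a1} and \eqref{a2} are understood in $H^1(\Omega)'$, with $\langle\diver J,\psi\rangle=-(J,\na\psi)$. The associated energy and dissipation are
\begin{align*}
  E_\delta(\phi,c)&=\frac12\|A^{s/2}\phi\|_2^2+\frac\delta2\|A^m\phi\|_2^2+\int_\Omega f_\delta(\phi,c)dx,\\
  \cD_\delta&=\int_\Omega\bigg(\frac{|J|^2}{M(\phi)}+b(c)e^{-\phi}|\na g|^2\bigg)dx.
\end{align*}
The function $\phi_{0,\delta}$ takes values in $[0,1]$, has mean $\overline\phi_0$, converges to $\phi_0$ in $D^s$, and satisfies $\delta\|A^m\phi_{0,\delta}\|_2^2\le C\sqrt\delta$. These facts and Jensen's inequality show that $E_\delta^0:=E_\delta(\phi_{0,\delta},c_0)\le C$ and
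\begin{equation}\label{3.init}
  \limsup_{\delta\to0}E_\delta^0\le E(\phi_0,c_0),\qquad
  \int_\Omega\Phi(\phi_{0,\delta})dx\le\int_\Omega\Phi(\phi_0)dx.
\end{equation}

\subsection{Faedo--Galerkin method}

We set
$$
  W=L^2(0,T_\delta;H^1(\Omega))\cap H^1(0,T_\delta;H^1(\Omega)')\hookrightarrow C([0,T_\delta];L^2(\Omega)).
$$

\begin{lemma}[Existence and energy inequality]\label{lem.ex}
Problem \eqref{a1}--\eqref{a3} has a solution on $[0,T_\delta]$ with $\phi,c\in W$, $\phi\in L^\infty(0,T_\delta;V)\cap L^2(0,T_\delta;D^{4m})$, $\mu\in L^2(0,T_\delta;H^1(\Omega))$, and $c\ge0$. For a.e.\ $t\in(0,T_\delta)$, it satisfies
\begin{equation}\label{3.ei}
  E_\delta(\phi(t),c(t))+\int_0^t\cD_\delta\,d\tau\le E_\delta^0+C\delta t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_N$ be the orthogonal projection onto $X_N=\operatorname{span}\{e_0,\ldots,e_N\}\subset V$. We look for $\phi_N(t),c_N(t)\in X_N$ with initial values $\Pi_N\phi_{0,\delta}$, $\Pi_Nc_0$ that solve \eqref{a1}--\eqref{a2} for test functions in $X_N$, where
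\begin{equation}\label{3.muN}
  \mu_N=A^s\phi_N+\delta A^{2m}\phi_N+\Pi_N\pa_\phi f_\delta(\phi_N,c_N).
\end{equation}
A local solution exists by Peano's theorem. The test functions $\mu_N$ and $g_N=c_N+1-\phi_N$ belong to $X_N$ and give
$$
  \frac{d}{dt}E_\delta(\phi_N,c_N)+\cD_{\delta,N}+\delta^2\|\na c_N\|_2^2
  =\delta^2(\na c_N,\na\phi_N).
$$
By \eqref{3.coerc}, we have $\delta\|\na\phi_N\|_2^2\le C\delta\|A^m\phi_N\|_2^2\le C(E_\delta+C)$. Hence
$$
  \frac{d}{dt}E_\delta(\phi_N,c_N)+\cD_{\delta,N}+\frac{\delta^2}{2}\|\na c_N\|_2^2
  \le C\delta\big(E_\delta(\phi_N,c_N)+C\big).
$$
The initial energies converge to $E_\delta^0$ as $N\to\infty$. Since $\delta T_\delta=1$, Gronwall's lemma gives $E_\delta(\phi_N,c_N)\le C$ for large $N$. Thus, the solution exists on $[0,T_\delta]$, and the right-hand side above is at most $C\delta$.

The following bounds are uniform in $N$ but may depend on $\delta$ and $\min M$. The sequence $(\phi_N)$ is bounded in $L^\infty(0,T_\delta;V)$, and hence uniformly bounded by \eqref{2.inf}. The sequence $(c_N)$ is bounded in $L^2(0,T_\delta;H^1(\Omega))$. Consequently, $J_N$, $S_N$, and $\na\mu_N=J_N/M(\phi_N)+b(c_N)\na g_N$ are bounded in $L^2(\Omega_{T_\delta})$. As $\pa_\phi f_\delta$ is Lipschitz continuous, \eqref{3.muN} bounds first $\overline\mu_N$, hence $\mu_N$ in $L^2(0,T_\delta;H^1(\Omega))$, and then $\phi_N$ in $L^2(0,T_\delta;D^{4m})$. Since $\Pi_N$ is a contraction in $H^1(\Omega)$, both $\phi_N$ and $c_N$ are bounded in $W$.

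We extract a subsequence that converges weakly or weakly* in these spaces. By the Aubin--Lions lemma \cite{Sim87}, we may assume that $\phi_N$ and $c_N$ converge in $L^2(\Omega_{T_\delta})$ and a.e. The coefficients $M(\phi_N)$, $b(c_N)$, $e^{-\phi_N}$ then converge boundedly a.e., so the limit solves \eqref{a1}--\eqref{a3}. Inequality \eqref{3.ei} follows by lower semicontinuity. Finally, since $b(c)=0$ for $c\le0$, the test function $\min\{c,0\}$ in \eqref{a2} shows that $\|\min\{c,0\}\|_2$ is nonincreasing. Thus $c\ge0$.
\end{proof}

\subsection{Estimates uniform in $\delta$}

We infer from \eqref{3.coerc} and \eqref{3.ei} that, for $t\le T_\delta$,
\begin{equation}\label{3.est}
  \|\phi(t)\|_{D^s}^2+\delta\|\phi(t)\|_V^2+L\|\varrho(\phi(t))\|_2^2+\|c(t)\|_2^2
  +\int_0^{T_\delta}\cD_\delta\,d\tau\le C.
\end{equation}
The next lemma is the reason for our choice of $L$.

\begin{lemma}[Truncation errors]\label{lem.err}
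For small $\delta$ and a.e.\ $t\in(0,T_\delta)$,
\begin{gather}
  \|\varrho(\phi)\|_\infty\le C\sqrt\delta,\qquad |\phi|\le2,\qquad \tfrac13\le e^{-\phi}\le2,\label{3.linf}\\
  \|(c-b(c))\na\phi\|_2\le C\|\na c\|_2.\label{3.err}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{2.inf} and \eqref{3.est}, $\|A\phi\|_\infty\le C\delta^{-1/2}$. Inequality \eqref{2.dist} with $\tau=\delta$ gives
$$
  \|\varrho(\phi)\|_\infty\le C\delta^{-d/4}L^{-1/2}+C\sqrt\delta\le C\sqrt\delta,
$$
and \eqref{3.linf} follows. Let $v=c-b(c)=(c-L)_+$. By \eqref{3.est}, the set $\{c>L\}$ has measure at most $CL^{-2}$. H\"older's inequality and the embedding $H^1(\Omega)\hookrightarrow L^{2+4/d}(\Omega)$ yield
$$
  \|v\|_2\le|\{c>L\}|^{1/(d+2)}\|v\|_{2+4/d}\le C\delta^2(\|v\|_2+\|\na v\|_2).
$$
For small $\delta$, this implies that $\|v\|_2\le C\delta^2\|\na v\|_2$. We conclude from \eqref{2.cacc} that
$$
  \|v\na\phi\|_2^2\le16\|\na v\|_2^2+C\delta^{-1/2}\|v\|_2^2\le C\|\na v\|_2^2\le C\|\na c\|_2^2,
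$$
which is \eqref{3.err}.
\end{proof}

\subsection{The entropy inequality}

The following lemma is the core of the paper.

\begin{lemma}[Entropy estimate]\label{lem.ent}
Let $\cG_\delta=\|A^{(1+s)/2}\phi\|_2^2+\int_\Omega F_\delta''(\phi)|\na\phi|^2dx+\|\na c\|_2^2$. Then, for small $\delta$ and all $T\le T_\delta$,
\begin{equation}\label{3.hi}
  \int_0^T\cG_\delta\,dt\le C\big(1+(\chi-1)_+T\big).
\end{equation}
\end{lemma}

\begin{proof}
Define $h_\delta\in C^2(\R)$ by $h_\delta''=1/(b+\delta^2)$ and $h_\delta(1)=h_\delta'(1)=0$. Since $h_\delta''(c)\le\max\{1,1/c\}$ for $c>0$, we have $0\le h_\delta(c)\le1+c^2$ for $c\ge0$. We set
$$
  \cH_\delta=\int_\Omega\big(\Phi(\phi)+ce^\phi+h_\delta(c)\big)dx\ge0.
$$
By \eqref{3.init}, $\cH_\delta(0)\le C$.

{\em Step 1: Chain rule.} The functions $\Phi'$ and $h_\delta'$ are Lipschitz continuous, $\phi$ is bounded, and $c\na\phi\in L^2(\Omega_{T_\delta})$ by \eqref{2.cacc}. Hence $\Phi'(\phi)$, $h_\delta'(c)$, $e^\phi$, and $ce^\phi$ belong to $L^2(0,T_\delta;H^1(\Omega))$. We claim that
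\begin{gather*}
  \frac{d}{dt}\int_\Omega\Phi(\phi)dx=\langle\pa_t\phi,\Phi'(\phi)\rangle,\qquad
  \frac{d}{dt}\int_\Omega h_\delta(c)dx=\langle\pa_tc,h_\delta'(c)\rangle,\\
  \frac{d}{dt}\int_\Omega ce^\phi dx=\langle\pa_t\phi,ce^\phi\rangle+\langle\pa_tc,e^\phi\rangle.
\end{gather*}
To see this, we extend $(\phi,c)$ by reflection in time and mollify in time. The identities hold for the mollified functions $(\phi_k,c_k)$. These converge strongly in $W$, and $(\phi_k)$ is bounded in $L^\infty(0,T_\delta;V)$. By \eqref{2.inf} and \eqref{2.cacc}, the four test functions built from $(\phi_k,c_k)$ are bounded in $L^2(0,T_\delta;H^1(\Omega))$, so they converge weakly in this space to those built from $(\phi,c)$. We can therefore pass to the limit in the time-integrated identities.

{\em Step 2: Cancellation.} We abbreviate $b=b(c)$, $\vartheta=b/(b+\delta^2)\in[0,1]$, and $a=\vartheta e^{-\phi}+1-\vartheta$. Equations \eqref{a1} and \eqref{a2} give
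\begin{align*}
  \frac{d}{dt}\int_\Omega\Phi(\phi)dx&=-(\na\mu,\na\phi)+\int_\Omega b\na g\cdot\na\phi\,dx,\\
  \frac{d}{dt}\int_\Omega ce^\phi dx&=-\int_\Omega e^\phi J\cdot\big(\na c+(c-b)\na\phi\big)dx
  -\int_\Omega b\na g\cdot\na\phi\,dx\\
  &\phantom{xx}-\delta^2\int_\Omega e^\phi\na\phi\cdot\na c\,dx,\\
  \frac{d}{dt}\int_\Omega h_\delta(c)dx&=\int_\Omega\big(\vartheta J\cdot\na c-a|\na c|^2
  +\vartheta e^{-\phi}\na\phi\cdot\na c\big)dx.
\end{align*}
By \eqref{a3},
\begin{align*}
  (\na\mu,\na\phi)=(\mu,A\phi)&=\|A^{(1+s)/2}\phi\|_2^2+\delta\|A^{m+1/2}\phi\|_2^2\\
  &\phantom{xx}+\int_\Omega\big((F_\delta''(\phi)-2\chi)|\na\phi|^2-\na\phi\cdot\na c\big)dx.
\end{align*}
When the three time derivatives are added, the terms $b\na g\cdot\na\phi$ cancel, and we obtain
\begin{equation}\label{3.sum}
  \frac{d\cH_\delta}{dt}+\|A^{(1+s)/2}\phi\|_2^2+\int_\Omega Q\,dx\le R,
\end{equation}
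where, with $\beta=1+\vartheta e^{-\phi}-\delta^2e^\phi$,
\begin{align*}
  Q&=(F_\delta''(\phi)-2\chi)|\na\phi|^2-\beta\na\phi\cdot\na c+a|\na c|^2,\\
  R&=\int_\Omega(\vartheta-e^\phi)J\cdot\na c\,dx-\int_\Omega e^\phi(c-b)J\cdot\na\phi\,dx.
\end{align*}

{\em Step 3: Estimates.} By \eqref{3.linf}, we have $1/3\le a\le2$ and, for small $\delta$, $0\le\beta\le1+a$. Hence $\beta^2/a\le16/3$ and
$$
  \beta|\na\phi||\na c|\le\frac{3a}{4}|\na c|^2+\frac{\beta^2}{3a}|\na\phi|^2
  \le\frac{3a}{4}|\na c|^2+\frac{16}{9}|\na\phi|^2.
$$
Since $F_\delta''\ge4$ implies $\frac{17}{18}F_\delta''\ge2+\frac{16}{9}$, it follows that
$$
  Q\ge\frac1{18}F_\delta''(\phi)|\na\phi|^2+\frac1{12}|\na c|^2-2(\chi-1)_+|\na\phi|^2.
$$
For any $\eta>0$, we have $\lambda_k\le\eta\lambda_k^{1+s}+C(\eta)$, because $s>0$. As $|\phi|\le2$, this shows that
$$
  2(\chi-1)_+\|\na\phi\|_2^2\le\frac12\|A^{(1+s)/2}\phi\|_2^2+C(\chi-1)_+.
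$$
Finally, Lemma \ref{lem.err} and $\|J\|_2^2\le(\max M)\cD_\delta$ give
$$
  R\le C\|J\|_2\|\na c\|_2\le\frac1{36}\|\na c\|_2^2+C\cD_\delta.
$$
Inserting these estimates into \eqref{3.sum}, we arrive at
$$
  \frac{d\cH_\delta}{dt}+\frac1{18}\cG_\delta\le C\cD_\delta+C(\chi-1)_+.
$$
An integration in time and \eqref{3.est} prove \eqref{3.hi}.
\end{proof}


\section{The limit $\delta\to0$}\label{sec.delta}

We now attach the index $\delta$ to the solution of Lemma \ref{lem.ex} and set $b_\delta=b(c_\delta)$ and $j_\delta=J_\delta/\sqrt{M(\phi_\delta)}$.

\subsection{Compactness}\label{sec.comp}

The positivity of $\min M$ is not used in this subsection. Fix $T>0$ and let $\delta\le1/T$. By \eqref{3.est} and \eqref{3.hi}, $(\phi_\delta)$ is bounded in $L^\infty(0,T;D^s)\cap L^2(0,T;D^{1+s})$, $(c_\delta)$ is bounded in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, and $(j_\delta)$, $(\sqrt{b_\delta}\na g_\delta)$ are bounded in $L^2(\Omega_T)$. Hence $(J_\delta)$ is bounded in $L^2(\Omega_T)$ and $(S_\delta)$ in $L^2(0,T;L^1(\Omega))$. This bounds $\pa_t\phi_\delta$ in $L^2(0,T;H^1(\Omega)')$ and $\pa_tc_\delta$ in $L^2(0,T;H^k(\Omega)')$ for $k>1+d/2$.

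By the Aubin--Lions lemma \cite{Sim87} and a diagonal argument, there is a subsequence such that, for every $T>0$,
\begin{equation}\label{4.conv}
\begin{aligned}
  \phi_\delta\to\phi&\quad\mbox{strongly in }C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\\
  \phi_\delta\rightharpoonup\phi&\quad\mbox{weakly in }L^2(0,T;D^{1+s}),\\
  c_\delta\to c&\quad\mbox{strongly in }L^2(\Omega_T)\mbox{ and weakly in }L^2(0,T;H^1(\Omega)),\\
  j_\delta\rightharpoonup j&\quad\mbox{weakly in }L^2(\Omega_T),
\end{aligned}
\end{equation}
and $\phi_\delta$, $\na\phi_\delta$, $c_\delta$ converge a.e. Since $2s\le1+s$, also $A^s\phi_\delta\rightharpoonup A^s\phi$ weakly in $L^2(\Omega_T)$. We have $c\ge0$ and, by \eqref{3.linf}, $0\le\phi\le1$.

It follows that $J_\delta\rightharpoonup J:=\sqrt{M(\phi)}\,j$ weakly in $L^2(\Omega_T)$. The inequality $|b_\delta-c|\le|c_\delta-c|+(c-L)_+$ shows that $b_\delta\to c$ strongly in $L^2(\Omega_T)$. Therefore,
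$$
  S_\delta\rightharpoonup c(e^{-\phi}\na g-J)\quad\mbox{weakly in }L^1(\Omega_T),
$$
which proves \eqref{w1} and \eqref{w2}. In the same way, $\sqrt{b_\delta}e^{-\phi_\delta/2}\na g_\delta\rightharpoonup\sqrt ce^{-\phi/2}\na g$ weakly in $L^1(\Omega_T)$ and, by boundedness, weakly in $L^2(\Omega_T)$. Weak lower semicontinuity, Fatou's lemma, \eqref{3.lsc}, and \eqref{3.init} turn \eqref{3.ei} into \eqref{1.ei}. Since $F_\delta''(\phi_\delta)|\na\phi_\delta|^2\to F''(\phi)|\na\phi|^2$ a.e.\ in $P$, estimate \eqref{1.hi} follows likewise from \eqref{3.hi}.

\subsection{The chemical potential}

It remains to identify the flux.

\begin{lemma}[Identification of $\mu$]\label{lem.mu}
We have $0<\phi<1$ a.e., the function $\mu=A^s\phi+\pa_\phi f(\phi,c)$ belongs to $L^2(0,T;W^{1,4/3}(\Omega))$, and $J=M(\phi)(\na\mu-c\na g)$.
\end{lemma}

\begin{proof}
Since $\min M>0$ and $\|b_\delta\na g_\delta\|_{4/3}\le\|c_\delta\|_2^{1/2}\|\sqrt{b_\delta}\na g_\delta\|_2$, the gradient
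\begin{equation}\label{4.namu}
  \na\mu_\delta=\frac{J_\delta}{M(\phi_\delta)}+b_\delta\na g_\delta
\end{equation}
is bounded in $L^2(0,T;L^{4/3}(\Omega))$. We estimate the mean of $\mu_\delta$ by the classical argument of \cite{KNP95}. Choose $\eta>0$ with $2\eta\le\overline\phi_0\le1-2\eta$. On $[\eta,1-\eta]$, we have $|F_\delta'|\le C$. Outside this interval, $F_\delta'(r)$ and $r-\overline\phi_0$ have the same sign, and $|r-\overline\phi_0|\ge\eta$. Thus
$$
  \eta|F_\delta'(r)|\le F_\delta'(r)(r-\overline\phi_0)+C\quad\mbox{for }r\in\R.
$$
We multiply \eqref{a3} by $\phi_\delta-\overline\phi_0$, which is uniformly bounded and has mean zero. The terms containing $A$ are nonnegative, so that
$$
  \eta\|F_\delta'(\phi_\delta)\|_1\le(\mu_\delta-\overline\mu_\delta,\phi_\delta-\overline\phi_0)+C
  \le C\|\na\mu_\delta\|_{4/3}+C.
$$
Integrating \eqref{a3} over $\Omega$, we find that $|\overline\mu_\delta|\le C\|\na\mu_\delta\|_{4/3}+C$. Hence, along a subsequence, $\mu_\delta\rightharpoonup\widetilde\mu$ weakly in $L^2(0,T;W^{1,4/3}(\Omega))$, and \eqref{4.namu} gives $\na\widetilde\mu=J/M(\phi)+c\na g$.

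To identify $\widetilde\mu$, we observe that
$$
  p_\delta:=F_\delta'(\phi_\delta)+\delta A^{2m}\phi_\delta
  =\mu_\delta-A^s\phi_\delta-\chi(1-2\phi_\delta)+c_\delta
$$
converges weakly in $L^{4/3}(\Omega_T)$ to $p:=\widetilde\mu-A^s\phi-\chi(1-2\phi)+c$. Let $v\in L^\infty(0,T;V)$ with $0\le v\le1$. As $F\ge F_\delta$ on $[0,1]$ and $F_\delta$ is convex,
$$
  \int_{\Omega_T}\big(F(v)-F_\delta(\phi_\delta)\big)dxdt
  \ge\int_{\Omega_T}p_\delta(v-\phi_\delta)dxdt-\delta\int_0^T(A^m\phi_\delta,A^mv)dt.
$$
The last term is $O(\sqrt\delta)$ by \eqref{3.est}, and $\phi_\delta\to\phi$ strongly in $L^4(\Omega_T)$ by \eqref{3.linf} and \eqref{4.conv}. With \eqref{3.lsc} and Fatou's lemma, we obtain
$$
  \int_{\Omega_T}\big(F(v)-F(\phi)\big)dxdt\ge\int_{\Omega_T}p(v-\phi)dxdt.
$$
This inequality extends to all measurable $v:\Omega_T\to[0,1]$, by applying it to $e^{-\tau A}v$ and letting $\tau\to0$. We choose $v$ equal to a rational constant on an arbitrary measurable set and equal to $\phi$ elsewhere. It follows that, a.e.\ in $\Omega_T$, $F(r)\ge F(\phi)+p(r-\phi)$ for all $r\in[0,1]$. Since $F'(0+)=-\infty$ and $F'(1-)=+\infty$, this forces $0<\phi<1$ and $p=F'(\phi)$. Thus $\widetilde\mu=\mu$.
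\end{proof}

Let $\zeta\in C^1([0,1])$ be such that $\zeta'$ has compact support in $(0,1)$. Then $\mu\zeta'(\phi)\in L^2(\Omega_T)$, so that both $\zeta(\phi)\na\mu$ and $\mu\zeta'(\phi)\na\phi$ are integrable. The product rule for weak derivatives shows that \eqref{w3} holds for all such $\zeta$. Hence $(\phi,c,J)$ is a global weak solution with properties (a) and (b) of Theorem \ref{main}.


\section{The limit $\eps\to0$}\label{sec.eps}

Now let $M$ satisfy only \eqref{1.M}. For $0<\eps<1$, let $(\phi_\eps,c_\eps,J_\eps)$ be the solution from Section \ref{sec.delta} with mobility $M_\eps=M+\eps$ and data $(\phi_0,c_0)$. The associated entropy densities satisfy $0\le\Phi_\eps\le\Phi$ on $[0,1]$. By our convention on constants, \eqref{1.ei} and \eqref{1.hi} therefore hold uniformly in $\eps$.

The arguments of Section \ref{sec.comp} use only these bounds. They apply with $c_\eps$ in place of $b_\delta$ and $j_\eps=J_\eps/\sqrt{M_\eps(\phi_\eps)}$ in place of $j_\delta$. We obtain a subsequence with the convergences \eqref{4.conv}, and the limit $(\phi,c,J)$, where $J=\sqrt{M(\phi)}\,j$, has the regularity listed in Definition \ref{def}(i) and satisfies \eqref{w1}, \eqref{w2}, \eqref{1.ei}, and \eqref{1.hi}. Two conditions of Definition \ref{def} remain to be checked.

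\begin{lemma}[Identification of the flux]
Identity \eqref{w3} holds for all $\zeta\in C_c^1((0,1))$.
\end{lemma}

\begin{proof}
The functions $\zeta F'$ and $\zeta'F'$ are continuous on $[0,1]$, and $A^s\phi_\eps\rightharpoonup A^s\phi$ weakly in $L^2(\Omega_T)$. Hence
$$
  \zeta(\phi_\eps)\mu_\eps\rightharpoonup\zeta(\phi)\mu,\qquad
  \zeta'(\phi_\eps)\mu_\eps\rightharpoonup\zeta'(\phi)\mu\quad\mbox{weakly in }L^2(\Omega_T).
$$
Since $\na\phi_\eps\to\na\phi$ strongly in $L^2(\Omega_T)$, the left-hand side of \eqref{w3} converges in the sense of distributions. On the right-hand side, $\zeta(\phi_\eps)/M_\eps(\phi_\eps)$ and $\zeta(\phi_\eps)c_\eps$ converge strongly in $L^2(\Omega_T)$, while $J_\eps$ and $\na g_\eps$ converge weakly in $L^2(\Omega_T)$.
\end{proof}

\begin{lemma}[Pure phases]
We have $M(\phi)=0$ a.e.\ outside $P$.
\end{lemma}

\begin{proof}
Suppose that $M(1)>0$. We have to show that $\phi<1$ a.e. Fix $r_0\in(\overline\phi_0,1)$ and $\zeta\in C^1([0,1])$ with $\zeta=0$ on $[0,r_0]$ and $\zeta=1$ near $1$. As noted at the end of Section \ref{sec.delta}, \eqref{w3} holds for this $\zeta$ and every $\eps>0$. Since $M$ has a positive minimum on $[r_0,1]$ and $\zeta'$ has compact support in $(0,1)$, it shows that $\na(\zeta(\phi_\eps)\mu_\eps)$ is bounded in $L^1(\Omega_T)$.

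For a.e.\ $t$, the function $\zeta(\phi_\eps)\mu_\eps$ vanishes on $\{\phi_\eps(t)\le r_0\}$. By mass conservation, this set has measure at least $(1-\overline\phi_0/r_0)|\Omega|$. The Poincar\'e inequality then bounds $\zeta(\phi_\eps)\mu_\eps$, and hence $\zeta(\phi_\eps)F'(\phi_\eps)$, in $L^1(\Omega_T)$. The latter function tends to infinity a.e.\ on $\{\phi=1\}$, so this is a null set by Fatou's lemma. The case $M(0)>0$ is treated in the same way.
\end{proof}

It remains to prove (c). If $\chi\le1$, then \eqref{1.hi}, mass conservation, and the Poincar\'e--Wirtinger inequality show that $\phi-\overline\phi_0$ and $c-\overline c_0$ belong to $L^2(0,\infty;H^1(\Omega))$. By \eqref{1.ei}, $J\in L^2(\Omega\times(0,\infty))$. Thus, both $y=\|\phi-\overline\phi_0\|_2^2$ and $y'=-2(J,\na\phi)$ are integrable on $(0,\infty)$, and $y(t)\to0$. The proof of Theorem \ref{main} is complete.


\section{Necessity of the entropy condition}\label{sec.sharp}

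We prove Theorem \ref{sharp}. If \eqref{1.crit} holds, then $\Phi$ is bounded and Theorem \ref{main} applies to all data \eqref{1.data}. Suppose that \eqref{1.crit} fails. We take $c_0=0$, so that every weak solution has $c=0$ by mass conservation. For $c=0$, Definition \ref{def} is invariant under the change $(\phi,J,M)\mapsto(1-\phi,-J,M(1-\cdot))$. We may therefore assume that, for some $r_0\in(0,1)$,
\begin{equation}\label{6.M}
  \int_0^{r_0}\frac{r\,dr}{M(r)}=\infty,\qquad M(0)=0,\qquad
  M\mbox{ is nondecreasing on }[0,r_0].
\end{equation}

\subsection{Persistence of the zero set}

\begin{lemma}\label{lem.vac}
Assume \eqref{6.M}, and let $(\phi,0,J)$ be a weak solution on $[0,T]$. If $\phi_0=0$ in an open set $U\subset\Omega$, then $\phi=0$ and $J=0$ a.e.\ in $U\times(0,T)$.
\end{lemma}

\begin{proof}
In this proof, $C$ may depend on the solution and on the cutoff functions, but not on $\eps$. Let $\theta\in C^\infty(\R)$ be nondecreasing with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For $0<\eps<r_0/4$, we set
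$$
  \zeta_\eps(r)=\theta\Big(\frac r\eps\Big)-\theta\Big(\frac{2r}{r_0}\Big),\qquad
  Z_\eps(r)=\int_0^r\zeta_\eps(y)dy,\qquad
  \Psi_\eps(r)=\int_r^1(y-r)\frac{\zeta_\eps(y)}{M(y)}dy.
$$
Then $0\le\zeta_\eps\le1$, $r|\zeta_\eps'(r)|\le C$, $\zeta_\eps$ is supported in $[\eps,r_0]$, and $\Psi_\eps''=\zeta_\eps/M$. By \eqref{6.M}, $N_\eps:=\Psi_\eps(0)=\max_{[0,1]}\Psi_\eps\to\infty$ as $\eps\to0$, while $\Psi_\eps(r)$ stays bounded for each $r>0$. Hence $\Psi_\eps/N_\eps$ converges boundedly to the indicator function of $\{0\}$. The monotonicity of $M$ gives, for $0<r\le r_0$,
$$
  \Psi_\eps'(r)^2=2\int_r^{r_0}\frac{\zeta_\eps(y)}{M(y)}\int_r^y\frac{\zeta_\eps(z)}{M(z)}dz\,dy
  \le\frac{2\Psi_\eps(r)}{M(r)},
$$
so that $|\Psi_\eps'|\sqrt M\le\sqrt{2N_\eps}$ on $[0,1]$.

Let $0\le\psi\in C_c^\infty(U)$. The chain rule and \eqref{w1} yield
\begin{equation}\label{6.bal}
  \int_\Omega\psi\Psi_\eps(\phi(t))dx-N_\eps\int_\Omega\psi\,dx
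  =-\int_0^tI_\eps\,d\tau-\int_0^t\int_\Omega\Psi_\eps'(\phi)J\cdot\na\psi\,dxd\tau,
\end{equation}
where
$$
  I_\eps=\int_\Omega\psi\frac{\zeta_\eps(\phi)}{M(\phi)}J\cdot\na\phi\,dx.
$$
As $J=\sqrt{M(\phi)}\,j$, the last term in \eqref{6.bal} is bounded by $C\sqrt{N_\eps}$.

We claim that $I_\eps$ is bounded in $L^1(0,T)$. By \eqref{w3} with $c=0$, we have for a.e.\ time and all $\xi\in C_c^\infty(\Omega;\R^d)$
\begin{align}\label{6.flux}
  \int_\Omega\frac{\zeta_\eps(\phi)}{M(\phi)}J\cdot\xi\,dx
  &=-\int_\Omega A^s\phi\,\diver(\zeta_\eps(\phi)\xi)dx\\
  &\phantom{xx}+\int_\Omega\zeta_\eps(\phi)(F''(\phi)-2\chi)\na\phi\cdot\xi\,dx.\nonumber
\end{align}
Fix such a time at which $\phi\in D^{1+s}$. Choose $\omega\in C_c^\infty(\Omega)$ with $0\le\omega\le1$ and $\omega=1$ near the support of $\psi$, and set $u=\omega\phi\ge0$ and $w=\omega A^s\phi$. By \eqref{2.loc},
$$
  \|u\|_{H^{1+s}(\R^d)}+\|w\|_{H^{1-s}(\R^d)}\le C\|\phi\|_{D^{1+s}}.
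$$
Let $u_k$ be mollifications of $u$. Lemma \ref{lem.trunc}(a), applied with $Z=\zeta_\eps$, shows that $\zeta_\eps(u)\in X$. By Lemma \ref{lem.trunc}(b), the sequence $(\zeta_\eps(u)\na u_k)_k$ is bounded in $H^s(\R^d)$, and hence it converges weakly in this space to $\na Z_\eps(u)$. We choose $\xi=\psi\na u_k$ in \eqref{6.flux} and let $k\to\infty$:
$$
  I_\eps=\langle\na w,\psi\na Z_\eps(u)\rangle_{H^{-s},H^s}
  +\int_\Omega\psi\zeta_\eps(\phi)(F''(\phi)-2\chi)|\na\phi|^2dx.
$$
Lemma \ref{lem.trunc}(a) applies to $Z_\eps$ with a constant $K$ independent of $\eps$. Therefore,
$$
  |I_\eps|\le C\|\phi\|_{D^{1+s}}^2+C\int_\Omega F''(\phi)|\na\phi|^2dx,
$$
and the claim follows from Definition \ref{def}(i).

We divide \eqref{6.bal} by $N_\eps$ and let $\eps\to0$ to obtain $\int_{\{\phi(t)=0\}}\psi\,dx=\int_\Omega\psi\,dx$. Thus $\phi(t)=0$ a.e.\ in $U$, and $J=\sqrt{M(\phi)}\,j$ vanishes there as well.
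\end{proof}

\subsection{Initial data without a weak solution}

We construct $\phi_0$ from many small, separated droplets. Set $\sigma=1$ if $s<1$ and $\sigma=2$ if $s=1$, so that $s<\sigma\le1+s$. Choose disjoint open cubes $Q_k\subset\Omega$, $k\in\N$, with $\sum_k|Q_k|^{1/2}<\infty$. We divide $Q_k$ into congruent subcubes $q=x_q+(0,\ell_k)^d$, where $\ell_k\le1$ is so small that
\begin{equation}\label{6.ell}
  \ell_k^{2(s-\sigma)}|Q_k|\ge k.
\end{equation}
Fix $\gamma\in C_c^\infty((0,1)^d)$ with $0\le\gamma\le1$ and $\kappa:=\int\gamma\,dx>0$, and define
$$
  v_k(x)=\ell_k^s\sum_{q\subset Q_k}\gamma\Big(\frac{x-x_q}{\ell_k}\Big),\qquad
  \phi_0=\sum_{k\in\N}v_k.
$$
We have $\|v_k\|_2\le\ell_k^s|Q_k|^{1/2}$ and $\|\na v_k\|_2\le C\ell_k^{s-1}|Q_k|^{1/2}$, and hence
$$
  \|A^{s/2}v_k\|_2\le\|v_k\|_2^{1-s}\|\na v_k\|_2^s\le C|Q_k|^{1/2}.
$$
Thus, the series converges in $D^s$, and $(\phi_0,0)$ satisfies \eqref{1.data}.

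Suppose that a weak solution exists on $[0,T]$. Let $q\subset Q_k$ be a subcube and let $B_q\subset q$ be the compact support of its droplet. By Lemma \ref{lem.vac}, $\phi$ and $J$ vanish in $(q\setminus B_q)\times(0,T)$. We use in \eqref{w1} a spatial test function in $C_c^\infty(q)$ that equals one near $B_q$ and find that
$$
  \int_q\phi(t)dx=\int_q\phi_0dx=\kappa\ell_k^s|q|,\qquad\mbox{hence}\qquad
  \|\phi(t)\|_{L^2(q)}^2\ge\kappa^2\ell_k^{2s}|q|.
$$
The restriction of $\phi(t)$ to $q$ has compact support in $q$. For a.e.\ $t$, the Poincar\'e inequality gives $\|\na\phi(t)\|_{L^2(q)}\ge\ell_k^{-1}\|\phi(t)\|_{L^2(q)}$. If $s=1$, an integration by parts gives in addition $\|\Delta\phi(t)\|_{L^2(q)}\ge\ell_k^{-2}\|\phi(t)\|_{L^2(q)}$. Summing over $q\subset Q_k$ and using \eqref{6.ell}, we obtain in both cases
$$
  \|A^{\sigma/2}\phi(t)\|_2^2\ge\kappa^2\ell_k^{2(s-\sigma)}|Q_k|\ge\kappa^2k
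  \quad\mbox{for all }k\in\N.
$$
This contradicts $\phi(t)\in D^{1+s}\subset D^\sigma$ and proves Theorem \ref{sharp}.

\begin{remark}\label{rem}
For very degenerate mobilities, the obstruction depends neither on the regularity $D^{1+s}$ nor on the formulation \eqref{w3} of the flux. Let $s<1$ and $M(r)\le Cr^4$. Then, for the datum $\phi_0$ above, no function $\phi\in L^2(0,T;H^1(\Omega))$ with $0\le\phi\le1$ solves \eqref{w1} with a flux $J=\sqrt{M(\phi)}\,j$, $j\in L^2(\Omega_T)$. Indeed, for $\Psi_\eps(r)=1-\theta(r/\eps)$, the function $(|\Psi_\eps'|+|\Psi_\eps''|)\sqrt M$ is uniformly bounded and supported in $[\eps,2\eps]$. For $\psi\in C_c^\infty(U)$, the chain rule gives
$$
  \bigg|\int_\Omega\psi\big(\Psi_\eps(\phi(t))-1\big)dx\bigg|
  \le C\int_{\{\eps\le\phi\le2\eps\}}|j|(1+|\na\phi|)dxd\tau\to0\quad\mbox{as }\eps\to0.
$$
Hence, the conclusion of Lemma \ref{lem.vac} holds, and the argument above applies with $\sigma=1$.
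\end{remark}


\end{document}
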